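# How far can the Aretakis instability be tamed? Late-time waves on multi-degenerate horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horizons of high or infinite degeneracy have been proposed as a cure for the Aretakis instability. We determine what they cure, for test fields and for every rank of degeneracy $3\le N\le\infty$. On static backgrounds, we prove that all non-spherical scalar multipoles, and Maxwell radiation, decay with all their derivatives up to and including the horizon. For the $s$-wave we derive the exact late-time profile. The field decays as $v^{-1/(N-1)}$ for finite $N$, and more slowly than any power for $N=\infty$. Its second transverse derivative blows up just outside the horizon, even at infinite rank. Finally, if the black hole rotates or the field is charged, generic solutions grow on the horizon itself, at least as fast as the enhanced rate of extremal Kerr and regardless of $N$.

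## 1 Introduction

Non-degenerate inner horizons are destabilized by mass inflation [1]. This has drawn attention to geometries whose horizons all have zero surface gravity, which have been proposed as end states, or "graveyards", of black hole evolution [2].

Zero surface gravity brings its own instability. On the extremal Reissner–Nordström (ERN) black hole, Aretakis proved that transverse derivatives of a massless scalar grow along the horizon, in every multipole [3]. The underlying conservation law extends to general extremal horizons [4], and the $1/v$ horizon tail of ERN is understood both numerically [5] and rigorously [6]. For certain non-axisymmetric modes of extremal Kerr, and for sufficiently charged fields on ERN, the $k$-th derivative grows at the faster rate $v^{k-1/2}$. This was predicted in [7, 8] and proved by Gajic [9, 10], in the Kerr case under an integrability assumption.

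These growth rates concern a double zero of the metric function $f$. Colling showed that the scalar instability moves up by one derivative when the near-horizon geometry has two-dimensional Poincaré symmetry [11]. Agrawal, Charalambous, Donnay, Liberati and Neri [12] treated a zero of arbitrary order $N$. They found that the $s$-wave obeys $\partial_\rho^k\Phi\propto v^{\lceil k/(N-1)\rceil-1}$ on the horizon, and argued that an infinitely degenerate horizon is Aretakis-stable.

Their analysis leaves several questions open. It assumes that the field settles down on the horizon, and obtains decay rates only from numerical fits. The decay of higher multipoles rests on a formal scaling argument and on simulations of a few modes. Derivatives are examined only on the horizon, and rotation is not treated.

In this work we address these questions without assuming any decay. We prove three results, for all $3\le N\le\infty$.

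1. A triple zero already removes the instability from the entire non-spherical part of a scalar wave, and from Maxwell radiation.
2. No rank removes it from the $s$-wave. We find the late-time profile with its exact constants. For the infinitely degenerate metric proposed in [12], $\max|\partial_\rho^2\Phi|$ grows like $(\log v)^{3/2}$.
3. Any rotation of the black hole, or any charge coupling of the field, generically produces growth of at least $v^{k-1/2}$ on the horizon, along a sequence of times.

The first result, and the $s$-wave tail in the second, prove what [12] assumed or observed. The blow-up statements show that its stability proposal fails as soon as one looks next to the horizon or lets the horizon rotate.

The paper is organized as follows. Section 2 introduces the backgrounds and the energy estimates. Sections 3, 4 and 5 establish the three results in turn, and Section 6 discusses them. The appendices contain examples and the proofs of the energy estimates.

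We set $G=c=1$ and take the horizon radius as the unit of length. A prime denotes $\partial_\rho$ at fixed $v$, and $\varphi^{(k)}=\partial_\rho^k\varphi$.

## 2 Multi-degenerate horizons: geometry and energy decay

### 2.1 The backgrounds

We consider

$$ds^2=-f(\rho)\,dv^2+2\,dv\,d\rho+r^2d\Omega_2^2,\qquad r=1+\rho,\qquad \rho\ge0, \tag{2.1}$$

and write $\Lambda=\ell(\ell+1)$, $V=\Lambda/r^2+f'/r$ and $W=fV$. We make three assumptions.

- **(A1)** The function $f$ is smooth, has $f'>0$ for $\rho>0$, and vanishes at $\rho=0$ to order $N\in\{3,4,\dots,\infty\}$. If $N=\infty$, the ratio $ff''/f'^2$ is at most $1$ near the horizon and tends to $1$ there.
- **(A2)** At infinity, $\partial_\rho^j(f-1)=O(r^{-1-j})$ for all $j$.
- **(A3)** For each $\ell\ge1$, the barrier $W$ has a single critical point in $\rho>0$.

Appendix A verifies these for both families simulated in [12], namely $f=(\rho/r)^N$ and $f=e^{-1/\rho^2}$. It also covers metrics that equal ERN outside an arbitrarily thin layer.

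For every rank, $ff''/f'^2\to1-1/N$ at the horizon. Near it, $f$ is convex, so that $f\le\rho f'$, and $\log f$ is concave.

### 2.2 Scales near the horizon

Fix $R>0$ and set $x=\int_R^\rho d\rho/f$, $t=v-x$ and $u=v-2x$. For $s\ge0$, let $\varrho(s)$ be the value of $\rho$ at $x=-s/2$. Then $\rho=\varrho(u-v)$ in the region $\rho\le R$, and the horizon is $u=\infty$. Define

$$F(s)=f(\varrho(s)),\qquad F_1(s)=f'(\varrho(s)),\qquad \Gamma=\frac{F_1}{F},\qquad \alpha=\frac1{N-1}\in\big[0,\tfrac12\big]. \tag{2.2}$$

We have $\dot\varrho=-F/2$, $\dot F=-FF_1/2$ and $\frac{d}{ds}F_1^{-1}=ff''/(2f'^2)$. The last relation gives $sF_1\to2(1+\alpha)$. Also $f/(\rho f')\to1/N$, because $(f/f')'\to1/N$.

Say that a positive function $g$ has index $p$ if $s\dot g/g\to p$ as $s\to\infty$. The relations above show that

$$\varrho,\ F,\ F_1,\ \Gamma\quad\text{have indices}\quad -\alpha,\ \ -1-\alpha,\ \ -1,\ \ \alpha. \tag{2.3}$$

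Integrating the definition gives $g(\lambda s)/g(s)\to\lambda^p$, locally uniformly in $\lambda>0$. It also bounds $g(s_2)/g(s_1)$, for $1\le s_1\le s_2$, between constant multiples of $(s_2/s_1)^{p\mp\varepsilon}$. In particular, for $v\ge1$,

$$\varrho(v/2)+v|\dot\varrho(v/2)|+\frac1v\int_0^v\varrho\le C\varrho(v),\qquad \varrho(v)\ge c\,v^{-1/2}. \tag{2.4}$$

The last bound comes directly from $f=O(\rho^3)$. Finally, $\Gamma$ is eventually non-decreasing and tends to infinity.

### 2.3 Wave equation and energy estimates

Let $\Box\Phi=0$, and expand $\varphi=r\Phi$ in real spherical harmonics. With $\partial_\pm=\partial_t\pm\partial_x$, each mode obeys

$$2\partial_v\varphi'+(f\varphi')'=V\varphi\qquad\Longleftrightarrow\qquad\partial_+\partial_-\varphi+W\varphi=0. \tag{2.5}$$

In the coordinates $(v,\rho)$, we have $\partial_+=2\partial_v+f\partial_\rho$ and $\partial_-=-f\partial_\rho$. We write $T=\partial_t$.

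We use the null slices $\Sigma_\tau=\{v=\tau,\ \rho\le R\}\cup\{u=\tau,\ \rho\ge R\}$, and let $Z$ denote $d/d\rho$ along $\Sigma_\tau$. As in [12], data are given on $\Sigma_0$.

We call the data *admissible* if they are smooth on both pieces, continuous at the corner, and if on the outgoing piece $Z\varphi$ and all its tangential derivatives are $O(r^{-2})$. Angular derivatives are taken on the unit sphere. By (2.5), this class is preserved by $T$.

The energy of a mode is

$$E(\tau)=\int_{\Sigma_\tau}\big[f(Z\varphi)^2+V\varphi^2\big]d\rho=\int_{\Sigma_\tau}\big[r^2f(Z\Phi)^2+\Lambda\Phi^2\big]d\rho. \tag{2.6}$$

The two densities differ by $Z(fr\Phi^2)$. This term integrates to zero over $\Sigma_\tau$, and integrating it from the horizon to a given point shows that

$$fr\Phi^2\le E(\tau)\quad\text{on }\Sigma_\tau. \tag{2.7}$$

Both densities are fluxes of conserved currents. Hence $E$ is non-increasing, and it bounds the flux through every radial null segment to the future of $\Sigma_\tau$.

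We write $A\lesssim B$ for $A\le C(1+\Lambda)^nB$, with $C$ and $n$ independent of the mode, the solution and the time. The symbol $\mathcal D$ stands for a data-dependent constant that decreases faster than any power of $\ell$. Since the data are smooth, polynomial losses in $\Lambda$ are harmless.

Appendix B proves the following estimates, for any compact interval $I\subset(0,\infty)$:

$$\int_\tau^\infty d\tau'\int_I\big[\varphi^2+(\partial_+\varphi)^2+(\partial_-\varphi)^2\big]d\rho\lesssim E(\tau)\qquad(\ell\ge1), \tag{2.8}$$

$$\int_\tau^\infty E\,d\tau'\lesssim E(\tau)+\int_{\Sigma_\tau}r(Z\varphi)^2d\rho\qquad(\ell\ge0), \tag{2.9}$$

$$\int_0^\infty d\tau\int_R^\infty r(Z\varphi)^2d\rho\le\mathcal D\qquad(\ell\ge1). \tag{2.10}$$

## 3 Absence of the Aretakis instability for higher multipoles

**Result 1.** *Assume (A1)–(A3), and let $\Phi$ have admissible data and zero spherical mean. Then $\Phi$ and each of its derivatives with respect to $v$, $\rho$ and the angles are $O(1/v)$, uniformly on $0\le\rho\le R$.*

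### 3.1 A positive mass in place of the redshift

Acting with $\partial_\rho^k$ on (2.5) gives

$$2\partial_v\varphi^{(k+1)}+f\varphi^{(k+2)}+(k+1)f'\varphi^{(k+1)}-V_k\varphi^{(k)}=\sum_{j<k}c_{kj}\varphi^{(j)},\qquad V_k=V-\tbinom{k+1}{2}f''. \tag{3.1}$$

For $\ell\ge1$, the functions $V_k$, $c_{kj}$ and their first derivatives are bounded by $C_k\Lambda$ on $[0,R]$.

On ERN, $V_k(0)=\ell(\ell+1)-k(k+1)$, and its zero at $k=\ell$ produces the Aretakis constant. For $N\ge3$, however, $V_k(0)=\Lambda>0$ for every $k$. The near-horizon estimates, which Aretakis could use only up to an $\ell$-dependent order [3], can therefore be continued to all orders.

Multiplying (3.1) by $h(\rho)\varphi^{(k+1)}$ gives

$$\begin{aligned}&\partial_v\big[h(\varphi^{(k+1)})^2\big]+\tfrac12\big[hf(\varphi^{(k+1)})^2-hV_k(\varphi^{(k)})^2\big]'\\&\quad+\big[(k+\tfrac12)hf'-\tfrac12h'f\big](\varphi^{(k+1)})^2+\tfrac12(hV_k)'(\varphi^{(k)})^2=h\varphi^{(k+1)}\sum_{j<k}c_{kj}\varphi^{(j)}.\end{aligned} \tag{3.2}$$

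Define $\mathcal E_k(\tau)=\sum_{j\le k+1}\int_0^R(\varphi^{(j)})^2d\rho$ at $v=\tau$, and $\mathbf E_k=\sum_{i\le k}E[T^i\varphi]$. We claim that, for $\ell\ge1$ and $\tau_1\le\tau_2$,

$$\mathcal E_k(\tau_2)+\sum_{j\le k}\int_{\tau_1}^{\tau_2}\Big[(\varphi^{(j)})^2\big|_{\rho=0}+\int_0^R(\varphi^{(j)})^2d\rho\Big]dv\lesssim\mathcal E_k(\tau_1)+\mathbf E_k(\tau_1). \tag{3.3}$$

We argue by induction on $k$. Take $h\ge0$ equal to $e^{K\rho}$ on $[0,\delta]$ and vanishing near $R$, and integrate (3.2) over $[\tau_1,\tau_2]\times[0,R]$.

On $[\delta,R]$, Eq. (2.5) expresses every $\varphi^{(j)}$ with $j\le k+1$ through $T^i\varphi$ and $T^i\varphi'$ with $i\le k$. By (2.8) and the monotonicity of $E$, all bulk and slice terms from this interval are $\lesssim\mathbf E_k(\tau_1)$.

On the right of (3.2), we integrate by parts to remove one derivative from $\varphi^{(k+1)}$. The only resulting term quadratic in $\varphi^{(k)}$ is $-hc_{k,k-1}(\varphi^{(k)})^2$, and its bound $C_k\Lambda h(\varphi^{(k)})^2$ has a constant independent of $K$. All other terms, in the bulk or on the horizon, are products $\varphi^{(k)}\varphi^{(j)}$ with $j<k$.

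Now choose $K$ large, and then $\delta$ small, both depending only on $k$. Since $f''(0)=0$ and $f\le\rho f'$, we can arrange that on $[0,\delta]$

$$V_k\ge\tfrac12\Lambda,\qquad Kf\le f',\qquad \tfrac12(hV_k)'+hc_{k,k-1}\ge\Lambda h,$$

where the term $c_{k,k-1}$ is absent for $k=0$. The coefficient of $(\varphi^{(k+1)})^2$ in the bulk is then non-negative. The coefficients of $(\varphi^{(k)})^2$ are at least $\Lambda$ in the bulk and $\Lambda/4$ on the horizon.

The mixed products are absorbed using Young's inequality and the induction hypothesis. The undifferentiated term in $\mathcal E_k(\tau_2)$ is bounded by $E(\tau_2)$. This proves (3.3).

### 3.2 Decay of all derivatives

By (3.3) with $k=1$, together with (2.9) and (2.10), the right side of (2.9) has time integral at most $\mathcal D$. It is therefore at most $\mathcal D/\tau$ at some time in $[\tau/4,\tau/2]$. Applying (2.9) from that time and using monotonicity gives $E(\tau)\le\mathcal D\tau^{-2}$. The same holds for every $T^i\varphi$.

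Next, average (3.3) over $\tau_1\in[\tau,2\tau]$ with $\tau_2=2\tau$. Bounding $\int\mathcal E_k$ by (3.3) at order $k+1$, we obtain

$$\mathcal E_k(2\tau)\lesssim\tau^{-1}\mathcal E_{k+1}(\tau)+\mathbf E_{k+1}(\tau),\qquad\tau\ge1. \tag{3.4}$$

All the $\mathcal E_k$ are bounded by (3.3), so two applications of (3.4) give $\mathcal E_k\le\mathcal D\tau^{-2}$. Sobolev's inequality on $[0,R]$ turns this into a pointwise bound for each mode and its $T$-derivatives. The sum over $(\ell,m)$ converges with any number of angular derivatives, which proves Result 1.

**Maxwell fields.** For a source-free test field $\mathcal F$ without Coulomb part, the scalars $r^2\mathcal F_{v\rho}$ and $\mathcal F_{\theta\phi}/\sin\theta$ obey (2.5) with $V=\Lambda/r^2$ and $\ell\ge1$. The other components follow from their first derivatives by inverting the divergence and curl on the sphere.

The barrier $f/r^2$ is the large-$\ell$ limit of $W/\Lambda$, so it too increases and then decreases. The proofs above and in Appendix B then apply unchanged. Hence *Result 1 also holds for all components of Maxwell radiation whose two scalars have admissible data.*

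## 4 The $s$-wave: late-time tail and instability beside the horizon

Let $H$ be the spherical mean of $\partial_\rho(r\Phi)$ on the horizon. It is conserved by (2.5), and is non-zero for generic data.

**Result 2.** *Assume (A1)–(A3), let $\Phi$ have admissible data, and set $\sigma=1-v/u\in[0,1]$. As $v\to\infty$, uniformly on $0\le\rho\le R$ and in the angles,*

$$\boxed{\begin{aligned}r\Phi&=H\,[\varrho(u)-\varrho(v)]+o(\varrho(v)),\\ \partial_\rho(r\Phi)&=H\sigma^{1+\alpha}+o(1),\\ \partial_\rho^2(r\Phi)&=-H\,\Gamma(v)\,\sigma^{1+2\alpha}(1-\sigma)^{1-\alpha}+o(\Gamma(v)).\end{aligned}} \tag{4.1}$$

By Result 1 and (2.4), the non-spherical part contributes only to the errors. We therefore take $\varphi$ to be spherically symmetric, and regard it as a function of $(u,v)$.

### 4.1 The tail

By (2.9), the non-increasing function $E$ is integrable, so $E=o(1/\tau)$. Eqs. (2.7) and (2.4) then give, for each fixed $c$,

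$$\varphi=o(v^{-1/2})=o(\varrho(v))\qquad\text{uniformly for }v\le u\le v+c. \tag{4.2}$$

Since $\ddot\varrho=ff'/4$, the wave equation reads $\partial_u\partial_v\varphi=-\ddot\varrho(u-v)\,\Phi$. For $u\ge v+c$, integration over a null rectangle gives

$$\varphi(u,v)=\varphi(v+c,v)+\varphi(u,0)-\varphi(v+c,0)-\int_0^v\!\!\int_{v+c}^u\ddot\varrho(\bar u-\bar v)\,\Phi\,d\bar u\,d\bar v. \tag{4.3}$$

Let $M(v)=\sup_{u\ge v+c}|\varphi|$. Since $\ddot\varrho>0$, the double integral is at most $\int_0^v|\dot\varrho(c+v-\bar v)|\,M(\bar v)\,d\bar v$. Splitting at $\bar v=v/2$ and using (2.4), we find for $v\ge1$ that

$$\int_0^v|\dot\varrho(c+v-\bar v)|\,\varrho(\bar v)\,d\bar v\le C_0\,[\varrho(c)+\varrho(v)]\,\varrho(v), \tag{4.4}$$

with $C_0$ independent of $c$.

The first three terms in (4.3) are $O(\varrho(v))$. For $c$ and $v$ large, the prefactor of $\varrho(v)$ in (4.4) is below $1/2$. Hence $B(v)=\sup_{\bar v\le v}M/\varrho$ satisfies $B\le C+B/2$. Together with (4.2), this gives

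$$|\varphi|\le B_0\,\varrho(v)\qquad\text{for all }u\ge v\ge0. \tag{4.5}$$

We now return to (4.3) with $c$ arbitrary. Taylor expansion of the data at the horizon, with $\varrho(v+c)/\varrho(v)\to1$, gives

$$\varphi(u,0)-\varphi(v+c,0)=H[\varrho(u)-\varrho(v)]+o(\varrho(v)).$$

By (4.4) and (4.5), the double integral is at most $B_0C_0[\varrho(c)+o(1)]\varrho(v)$. In the strip $v\le u\le v+c$, both $\varphi$ and $\varrho(u)-\varrho(v)$ are $o(\varrho(v))$. Letting first $v\to\infty$ and then $c\to\infty$ proves the first line of (4.1).

### 4.2 Transverse derivatives

Write $s=u-v$ and $\bar s=u-\bar v$, so that $\sigma=s/u$. We work at finite $u$, and the horizon values follow by continuity. Eq. (2.5) and its $\rho$-derivative are transport equations along outgoing rays:

$$\partial_+(f\varphi')=ff'\,\Phi,\qquad\partial_+(f^2\varphi'')=-f^2\Big(f''-\frac{f'}r\Big)(\varphi'-\Phi). \tag{4.6}$$

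The first integrates to

$$\varphi'=\frac{F(u)}{F(s)}\varphi'(u,0)+\frac1{2F(s)}\int_0^v(FF_1)(\bar s)\,\Phi\,d\bar v.$$

For $\bar v\ge v/2$ we use (4.5) and $\frac12\int FF_1\,d\bar v\le F(s)$. For $\bar v\le v/2$ we use $F(\bar s)\le F(s)$, $F_1(\bar s)\le C/v$ and (2.4). The result is

$$\varphi'=H\,\frac{F(u)}{F(s)}+O(\varrho(v)). \tag{4.7}$$

By (2.3), $F(u)/F(s)-\sigma^{1+\alpha}\to0$ uniformly for $s\ge\varepsilon v$. For $s\le\varepsilon v$ the ratio is at most $F(v)/F(\varepsilon v)\to\varepsilon^{1+\alpha}$. This proves the second line of (4.1).

Next, insert (4.5) and (4.7) into the second transport equation. The initial value and the $f'/r$ term contribute $O(1)$ to $\varphi''$. The leading part of the $f''$ term integrates exactly, leaving

$$\varphi''=-HG+O(1)+\mathcal R,\qquad G=\Gamma(s)\,\frac{F(u)}{F(s)}\Big(1-\frac{F_1(u)}{F_1(s)}\Big). \tag{4.8}$$

Since $|ff''|\le Cf'^2$ on $(0,R]$, the remainder obeys

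$$|\mathcal R|\le C\int_0^v\frac{F(\bar s)^2}{F(s)^2}\,(F_1\Gamma)(\bar s)\,\varrho(\bar v)\,d\bar v.$$

Where $\bar s\ge v/2$, we have $(F_1\Gamma)(\bar s)\le C\Gamma(v)/v$, because $F_1\Gamma$ has negative index. Where $\bar s\le v/2$, we have $\bar v\ge v/2$ and $\Gamma(\bar s)\le C\Gamma(v)$, while $\int F^2F_1\,d\bar v\le F(s)^2$. Both parts are therefore $O(\Gamma(v)\varrho(v))=o(\Gamma(v))$.

It remains to evaluate $G$. For $\varepsilon\le s/v\le1/\varepsilon$, Eq. (2.3) gives uniformly

$$\frac G{\Gamma(v)}-\Big(\frac\sigma{1-\sigma}\Big)^{\alpha}\sigma^{1+\alpha}(1-\sigma)\to0.$$

For $s\le\varepsilon v$, we have $|G|\le C\Gamma(v)F(v)/F(\varepsilon v)$. For $s\ge v/\varepsilon$, the bracket in $G$ is $O(v/s)$ and $\Gamma(s)\le C(s/v)^{3/4}\Gamma(v)$, so $|G|\le C\varepsilon^{1/4}\Gamma(v)$. The limiting profile also vanishes at $\sigma=0$ and $\sigma=1$. Sending $\varepsilon\to0$ completes the proof of Result 2.

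### 4.3 Dependence on the rank of degeneracy

On the horizon, (4.1) gives $\Phi=-H\varrho(v)+o(\varrho(v))$. This supplies the decay assumed in [12]. It also accounts for the exponents $-0.506$ and $-0.335$ fitted there for $N=3$ and $N=4$.

The profile of the second derivative vanishes on the horizon, $\sigma=1$, in agreement with [12]. It peaks at $\sigma_*=(1+2\alpha)/(2+\alpha)<1$, which lies at a distance $\rho\asymp\varrho(v)$ from the horizon. Since $r\to1$ there, for $H\ne0$ we obtain

$$\boxed{\max_{0\le\rho\le R}|\partial_\rho^2\Phi|\simeq c_N|H|\,\Gamma(v),\qquad c_N=\frac{(1+2\alpha)^{1+2\alpha}(1-\alpha)^{1-\alpha}}{(2+\alpha)^{2+\alpha}}.} \tag{4.9}$$

For the two standard families this becomes:

| $f$ near the horizon | $\Phi$ on the horizon | Maximum of $\lvert\partial_\rho^2\Phi\rvert$ |
|---|---|---|
| $b\rho^N$ | $-H\,[(N-1)bv/2]^{-1/(N-1)}$ | $Nc_N\lvert H\rvert\,[(N-1)bv/2]^{1/(N-1)}$ |
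| $e^{-1/\rho^2}$ | $-H\,(\log v)^{-1/2}$ | $\frac12\lvert H\rvert\,(\log v)^{3/2}$ |

The vector $n=-\partial_\rho$ is the affine tangent of the ingoing light rays, normalized to unit energy. Thus $\partial_\rho^2\Phi=n^\mu n^\nu\nabla_\mu\nabla_\nu\Phi$ is the same geometric quantity that diverges on ERN, and every late ingoing ray passes through its peak.

**A universal lower bound.** Flattening $f$ further cannot stop the growth. We have $-\dot\varrho=F_1/(2\Gamma)\simeq(1+\alpha)/(s\Gamma)$, and $\varrho$ is bounded, so $\int^\infty ds/(s\Gamma)<\infty$. Since $\Gamma$ is eventually monotone,

$$\frac{\log v}{2\Gamma(v)}\le\int_{\sqrt v}^v\frac{ds}{s\Gamma}\to0.$$

Hence *for every metric in our class and all data with $H\neq0$, the second derivative grows faster than $\log v$.* The power of the logarithm is optimal, since the germ $f=e^{-\rho^{-p}}$ gives $\Gamma\simeq p(\log v)^{1+1/p}$ for any $p>0$.

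## 5 Return of the instability for rotating horizons and charged fields

In this section we drop (A1)–(A3). We only assume that $f$ is smooth, that $0<f\le1$ for $\rho>0$, and that $f=O(\rho^3)$. We treat two settings together.

**(a) Rotating horizons.** Take the Gürses–Gürsey metric [13] with $a\ne0$, $\Delta=(r^2+a^2)f$ and $\Xi=r^2+a^2\cos^2\theta$:

$$ds^2=-\frac\Delta\Xi\,\vartheta^2+2\,d\rho\,\vartheta+\Xi\,d\theta^2+\frac{\sin^2\theta}\Xi\big(a\,dv-(r^2+a^2)d\phi\big)^2,\qquad\vartheta=dv-a\sin^2\theta\,d\phi.$$

The field is neutral and massless, with fixed azimuthal number $m\ne0$. Its wave operator is

$$\Xi\,\Box=\partial_\rho\Delta\partial_\rho+2\big[(r^2+a^2)\partial_v+a\partial_\phi\big]\partial_\rho+2r\partial_v+a^2\sin^2\theta\,\partial_v^2+2a\partial_v\partial_\phi+\Delta_{\mathbb S^2}. \tag{5.1}$$

**(b) Charged fields.** Take the static metric (2.1) with a smooth potential $A=A_v(\rho)dv$. We choose the gauge $A_v(0)=0$ and assume a non-zero electric field on the horizon, $A_v'(0)\ne0$. The field is massless, has charge $q\ne0$, and has any fixed $(\ell,m)$. Here we set $a=0$ and $\Delta=r^2f$.

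In both settings the level sets of $t_*=v-\rho$ are spacelike. The Cauchy problem in $\rho\ge0$ is well posed, with no boundary condition at the horizon.

Let $X$ be the Fréchet space of smooth data on $t_*=0$ that lie in the chosen angular sector and are supported in $0\le\rho\le R$. Fix a point $x_0$ of the sphere, off the axis in (a) and with $Y_{\ell m}(x_0)\ne0$ in (b).

**Result 3.** *For all data outside a meagre subset of $X$, and for every $k\ge0$,*

$$\boxed{\limsup_{v\to\infty}\ v^{\frac12-k}\,\big|\partial_\rho^k\Phi\big|(v,\rho=0,x_0)>0.} \tag{5.2}$$

In particular, the first derivative is unbounded on the horizon, and so is the stress-energy component $T_{\rho\rho}$. The proof uses approximate solutions to obstruct a uniform bound, a strategy that goes back to Ralston [14].

### 5.1 Approximate modes at the superradiant threshold

Let $\nu>0$ be small, and consider $\Phi=e^{\omega v}S(\theta,\phi)\psi(\rho)$.

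In (b), take $\omega=\nu$, $S=Y_{\ell m}$ and $\lambda=\Lambda$.

In (a), take $\omega=\nu-im\Omega$ with $\Omega=a/(1+a^2)$, and let $S\propto e^{im\phi}$ solve

$$(\Delta_{\mathbb S^2}+a^2\omega^2\sin^2\theta+2iam\omega)S=-\lambda S.$$

At $\nu=0$ this problem is self-adjoint. Its lowest eigenvalue $\lambda_0$ is simple, and the eigenfunction has no zeros off the axis. Analytic perturbation theory continues them to small $\nu$, with $\lambda=\lambda_0+O(\nu)$ and with $S$ converging smoothly as $\nu\to0$.

In both cases the radial operator takes the form

$$P\psi=(\Delta\psi')'+2z\psi'+(z'-\lambda)\psi,\qquad z=(r^2+a^2)\nu-i\beta(\rho), \tag{5.3}$$

where $\beta=m\Omega(r^2-1)$ in (a) and $\beta=qr^2A_v$ in (b). Since $\beta(0)=0\ne\beta'(0)$, we have $|z|\asymp\nu+\rho$ on a fixed interval $[0,R_0]\subset[0,R]$.

Write $b\in\mathcal S^p$ if $|\partial_\rho^jb|\le C_j(\nu+\rho)^{p-j}$ on $[0,R_0]$ for all $j$, uniformly in $\nu$. Then $1/z\in\mathcal S^{-1}$. The multiple degeneracy enters through the fact that $\Delta\in\mathcal S^3$.

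The first-order part of $P$ annihilates

$$\psi_0=\Big(\frac{z(0)}z\Big)^{1/2}\exp\int_0^\rho\frac{\lambda}{2z}\,d\rho.$$

We have $\mathrm{Re}(\lambda/z)=O(\nu/(\nu+\rho)^2)$, so the modulus of the exponential is bounded. Therefore $\psi_0\in\nu^{1/2}\mathcal S^{-1/2}$ and $w=\psi_0'/\psi_0\in\mathcal S^{-1}$. Moreover,

$$P(\psi_0b)=\psi_0\,(2zb'+Qb),\qquad Q=(\partial_\rho+w)\Delta(\partial_\rho+w):\ \mathcal S^p\to\mathcal S^{p+1}.$$

Set $b_0=1$, and solve $2zb_{j+1}'=-Qb_j$ with $b_{j+1}(0)=0$. By induction $b_j\in\mathcal S^j$. The function $\psi=\psi_0\sum_{j\le n}b_j$ then satisfies $P\psi=\psi_0Qb_n\in\nu^{1/2}\mathcal S^{n+1/2}$.

Let $\chi$ be a fixed cutoff, supported in $[0,R_0)$ and equal to $1$ near the horizon. On the support of $\chi'$, $\psi$ and its derivatives are $O(\nu^{1/2})$. Hence

$$\|P(\chi\psi)\|_{C^n}\le C\nu^{1/2}. \tag{5.4}$$

Differentiating the equation for $\psi_0$ at $\rho=0$, and noting that the $b_j$ with $j\ge1$ contribute $O(\nu^{1-k})$, gives

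$$\psi^{(k)}(0)=\big(2z(0)\big)^{-k}\Big[\prod_{j=0}^{k-1}\big(\lambda_0+i(2j+1)\beta'(0)\big)+O(\nu)\Big], \tag{5.5}$$

with $\lambda_0=\Lambda$ in (b). No factor vanishes, because $\lambda_0$ is real. Thus $|\psi^{(k)}(0)|\ge c\,\nu^{-k}$.

### 5.2 From approximate modes to generic growth

Fix $k$, and define the continuous linear functionals $J_v=(1+v)^{1/2-k}\,\partial_\rho^k\Phi(v,0,x_0)$ on $X$. Suppose that the subspace on which $J_v\to0$ is not meagre.

By the Banach–Steinhaus theorem, $|J_v(d)|\le C\|d\|_{C^{n_0}}$ for some $n_0$ and all $v\ge0$. The subspace is then closed and non-meagre, so it is all of $X$. By the Arzelà–Ascoli theorem,

$$\eta(v)=\sup\{|J_v(d)|:\ d\in X,\ \|d\|_{C^{n_0+1}}\le1\}$$

is bounded and tends to zero.

Take $n=n_0+k+1$ and $\Psi=e^{\omega v}S\chi\psi$. Normalize the wave operator so that the coefficient of $\partial_{t_*}^2$ is $1$. It maps $\Psi$ to $e^{\omega t_*}g$, where $\|g\|_{C^n}\le C\nu^{1/2}$ by (5.4). Duhamel's formula gives

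$$\Psi(t_*)=\Psi_{\rm hom}(t_*)+\int_0^{t_*}e^{\omega(t_*-t')}\,\Phi_g(t')\,dt'. \tag{5.6}$$

Here $\Psi_{\rm hom}$ is the exact solution with the same data as $\Psi$, and $\Phi_g$ is the exact solution with data $(0,g)$.

Apply $\partial_\rho^k$ at fixed $v$, and evaluate at $\rho=0$ and $x_0$. The time derivatives in this operator pass onto $\Phi_g$. They leave boundary terms equal to $e^{\omega v}$ times initial derivatives of $\Phi_g$ of order below $k$, and these derivatives are $O(\nu^{1/2})$.

Now multiply by $e^{-\omega v}$ and let $v\to\infty$ at fixed $\nu$. The contribution of $\Psi_{\rm hom}$ is polynomially bounded and drops out. With (5.5), we arrive at

$$c\,\nu^{-k}\le C\nu^{1/2}\Big[1+\int_0^\infty e^{-\nu v}(1+v)^{k-1/2}\eta(v)\,dv\Big].$$

As $\nu\to0$ the right side is $o(\nu^{-k})$, which is a contradiction. The exceptional subspace is therefore meagre for each $k$, and so is the union over $k$. This proves Result 3.

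**Comparison with rank two.** On ERN, the rate $v^{k-1/2}$ appears only in modes with $|qQ|>\ell+\frac12$, where $Q$ is the black hole charge [8, 10]. Extremal Kerr has a similar threshold [7, 9]. For $N\ge3$ there is no threshold: every $q\ne0$, and every $a\neq0$ with $m\ne0$, is enough.

## 6 Discussion and Outlook

The three results share a simple interpretation. For $N\ge3$ the static throat is $\mathbb R^{1,1}\times\mathbb S^2$ rather than $\mathrm{AdS}_2\times\mathbb S^2$.

- Higher multipoles are massive two-dimensional fields, and they fall through the horizon.
- The $s$-wave is massless and follows the outgoing rays. Its first derivative must drop from $H$ to zero across a layer that shrinks onto the horizon, which forces the second derivative to diverge. This extends the self-similar picture of Gralla and Zimmerman [15], and the scaling argument of [12], to an explicit profile.
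- Charge or rotation adds a uniform electric field to the throat, whose effect does not weaken as $f$ flattens.

Infinite degeneracy is therefore unnecessary for the higher multipoles, and insufficient in the other two cases.

Our statements have definite limits. They concern linear test fields on prescribed backgrounds, and Results 1 and 2 use the single-barrier condition (A3). We do not claim that the rate $1/v$ in Result 1 is sharp. For $H=0$, Result 2 gives only upper bounds. Result 3 is a lower bound along a sequence of times, and it does not exclude faster growth.

The main open problem is backreaction. Result 1 suggests that a static triple horizon could be stable in a theory with no propagating spherical mode, but this depends on the matter that supports the geometry. Result 3 indicates that rotation will be the harder test for any graveyard scenario.

## Appendix A: Examples

Write $W=(f/r^2)(\Lambda+g)$ with $g=rf'$, and set $\xi=1/\rho$ and $\kappa=g/(\Lambda+g)\in(0,1)$. Since $W\to0$ at both ends, (A3) holds if a positive multiple $p(\xi)$ of $\partial_\xi\log W$ has $dp/d\xi<0$ at each of its zeros.

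**Finite rank.** For $f=(\rho/r)^N$ we have $g=N\xi(1+\xi)^{-N}$. With $\mu=1-(N-1)\xi$,

$$p=\xi(1+\xi)\,\partial_\xi\log W=2-N\xi+\kappa\mu,\qquad\frac{dp}{d\xi}=-N-(N-1)\kappa+\frac{\kappa(1-\kappa)\mu^2}{\xi(1+\xi)}.$$

At a zero, $(N-1)\xi=(2+\kappa)/(\kappa+\frac N{N-1})\in(1,2)$. Hence $dp/d\xi<-N+(N-1)/4<0$. Assumptions (A1) and (A2) are immediate.

**Infinite rank.** For $f=e^{-1/\rho^2}$ we have $ff''/f'^2=1-\frac32\rho^2$, which gives (A1), and (A2) is again immediate. Here $g=2\xi^2(1+\xi)e^{-\xi^2}$. With $\mu=2+\frac\xi{1+\xi}-2\xi^2$,

$$p=\xi\,\partial_\xi\log W=\frac2{1+\xi}-2\xi^2+\kappa\mu,\qquad\xi\frac{dp}{d\xi}\le-4\xi^2+\kappa(1-\kappa)\mu^2.$$

At a zero, $(1+\kappa)\mu=3\xi/(1+\xi)$. Hence $\xi\,dp/d\xi\le-4\xi^2+\frac94\xi^2<0$.

**Thin layers.** Let $f=(\rho/r)^2$ for $\rho\ge\delta$, with $0<\delta<\frac12$. The tangent line of this function at $\delta$ crosses zero at positive $\rho$. So $f$ can be continued as a smooth convex function to any germ at $\rho=0$ allowed by (A1).

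In the layer, $f''\ge0$ and $f\le\rho f'$ make both $(f/r^2)'$ and $(ff'/r)'$ positive. Outside it, $W=y^2(\Lambda+2y)$ with $y=\rho/r^2$, whose only critical point is $\rho=1$.

## Appendix B: Energy estimates

We use a Morawetz multiplier centred on the peak of the barrier, as in [16], and the weighted estimates of Dafermos and Rodnianski [17]. All identities are integrated over bounded regions with null sides, which are then enlarged.

### B.1 Local decay for $\ell\ge1$

Near the horizon, convexity gives $W_x\ge c\Lambda ff'$. By (2.3), $x^2f\to\infty$ and $|x|^3ff'\to\infty$ there. At infinity, $W_x=-2\Lambda x^{-3}(1+o(1))$, uniformly in $\ell\ge1$.

Consequently the peaks $x_\ell$ of $W$ lie in a fixed compact set, and $W\ge c/(1+x^2)$. Since $2\Lambda\ge4$, there is also an $\varepsilon>0$, independent of $\ell$, such that

$$|W_x|\ge3|x-x_\ell|^{-3}\qquad\text{for }|x-x_\ell|\ge1/(2\varepsilon).$$

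Let $y=\arctan\zeta$ with $\zeta=\varepsilon(x-x_\ell)$. Multiplying the wave equation by $2y\varphi_x+y_x\varphi$ gives

$$\partial_t\big(2y\varphi_t\varphi_x+y_x\varphi\varphi_t\big)-\partial_x\Big(y(\varphi_t^2+\varphi_x^2-W\varphi^2)+y_x\varphi\varphi_x-\tfrac12y_{xx}\varphi^2\Big)+2y_x\varphi_x^2+U\varphi^2=0,$$

where

$$U=-yW_x+\varepsilon^3\frac{1-3\zeta^2}{(1+\zeta^2)^3}.$$

The first term of $U$ is non-negative by (A3). For $|\zeta|\le\frac12$, the second is at least $\varepsilon^3/8$. For $|\zeta|\ge\frac12$, the inequality $3|\zeta|^5<(1+\zeta^2)^3$ gives

$$U\ge\big(3\arctan\tfrac12-1\big)|x-x_\ell|^{-3}>0.$$

The fluxes through null segments are combinations of $y[(\partial_\pm\varphi)^2-W\varphi^2]$, $y_x\varphi\,\partial_\pm\varphi$ and $y_{xx}\varphi^2$, with the derivative tangent to the segment. Since $y_x^2+|y_{xx}|\le CW$, they are bounded by $CE(\tau)$. This controls $\varphi^2+\varphi_x^2$ on compact sets.

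Finally, multiply the equation by $\chi\varphi$, with $\chi(x)$ a cutoff. Up to a divergence this gives $\chi\varphi_t^2=\chi\varphi_x^2+(\chi W-\frac12\chi_{xx})\varphi^2$, and the fluxes are again bounded by $CE(\tau)$. This proves (2.8).

### B.2 Local decay for $\ell=0$

The $s$-wave satisfies $\partial_+\partial_-\Phi=2f\Phi_x/r$, so

$$\partial_-\big[r^{-1}(\partial_+\Phi)^2\big]-\partial_+\big[r^{-1}(\partial_-\Phi)^2\big]=\frac f{r^2}\big[(\partial_+\Phi)^2+(\partial_-\Phi)^2+8\Phi_x^2\big].$$

The fluxes are bounded by the second form of (2.6). Therefore

$$\int_\tau^\infty d\tau'\int_I\big[(\partial_+\Phi)^2+(\partial_-\Phi)^2\big]d\rho\le C_IE(\tau). \tag{B.1}$$

### B.3 Weighted estimates

For any $h(\rho)$,

$$\partial_-\big[h(\partial_+\varphi)^2\big]+\partial_+\big[hW\varphi^2\big]+h_x(\partial_+\varphi)^2-(hW)_x\varphi^2=0. \tag{B.2}$$

Take $h=\max(r-R_1,0)$ with $R_1$ large. The future fluxes are non-negative, and the initial flux is bounded by the right side of (2.9). The bulk term is

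$$\int d\tau'\int_{R_1}^\infty\big[f^2(Z\varphi)^2-(hW)'\varphi^2\big]dr.$$

For $\ell\ge1$, we have $-(hW)'\ge V/2$ outside a compact set, and (2.8) controls the rest.

For $\ell=0$, we have $|(hW)'|+V\le Cr^{-3}$, with $C$ independent of $R_1$. Let $\mathcal I=\int_{R_1}^\infty(Z\varphi)^2dr$, so that $|\varphi(r)-\varphi(r_1)|^2\le|r-r_1|\,\mathcal I$. Averaging over $r_1\in[R_1,2R_1]$ and using $\Phi=Z\varphi-rZ\Phi$ gives

$$\int_{R_1}^\infty\frac{\varphi^2}{r^3}dr\le\frac C{R_1}\Big(\mathcal I+\int_{R_1}^{2R_1}r^2(Z\Phi)^2dr\Big).$$

The same inequality holds on rays truncated beyond $2R_1$. For $R_1$ large the first term on the right is absorbed, and the second is controlled by (B.1). We thus bound the time integrals of $\mathcal I$ and of $\int r^{-3}\varphi^2dr$. Integrating $Z\Phi$ inwards along $\Sigma_{\tau'}$ and using (B.1) again, we also bound the spacetime integral of $\Phi^2$ over any compact interval $I$.

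For every $\ell$, the time-integrated energy is now controlled outside any neighbourhood of the horizon. Near the horizon we use the identity (3.2) with $k=0$, and with $h=e^{3\rho}$ cut off away from $\rho=0$.

For small $\rho$ we have $V'\ge-2V$, so $(hV)'\ge V$, and also $hf'-h'f\ge f$. The horizon flux $\frac12V\varphi^2$ is non-negative, and the cutoff errors are already controlled. The bulk therefore dominates the energy density, which proves (2.9).

Finally, for $\ell\ge1$, use (B.2) with $h=\max(r-R_1,0)^2$. The initial flux is at most $\mathcal D$ for admissible data. Since $|(hW)'|\le C\Lambda/r^2$, the potential term is bounded by (2.9). The remaining bulk term, together with (2.8), gives (2.10).
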